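\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\eps}{\mathring{\epsilon}}
\newcommand{\del}{\mathring{\delta}}
\newcommand{\Pin}{\mathring{\Psi}}
\newcommand{\Ts}{T_{\star}}
\newcommand{\Deg}{\Sigma_{\Ts}^{Degen}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\textbf{#1}}:}

\begin{document}

\title[A short proof of finite-time degeneration of hyperbolicity]{A short proof of finite-time degeneration of hyperbolicity without blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
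Speck proved that for an open set of data on $\R^3$, the factor $1+\Psi$ in the equation $-\partial_t^2\Psi+(1+\Psi)^P\Delta\Psi=0$, $P\in\{1,2\}$, reaches zero in finite time while $\Psi$ stays regular. His energy estimate closes by means of a friction term, which is present because $\partial_t\Psi$ is quantitatively negative near the degeneracy. We prove the full theorem without this mechanism. If $1+\Psi$ is positive and bounded in $W^{2,\infty}$, then the coefficient $a=(1+\Psi)^P$ automatically satisfies $|\nabla a|\le C\sqrt a$ and $\partial_t a\le Ca$. The first bound comes from Glaeser's inequality and the second from a Riccati equation. They make the ordinary energy estimate uniform up to the degeneracy, with no smallness or sign assumption. The proof treats all integers $P\ge1$ together and does not use compact support.

\bigskip
\noindent\textbf{Keywords}: degenerate hyperbolic, Glaeser's inequality, Riccati equation, weakly hyperbolic

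\bigskip
\noindent\textbf{Mathematics Subject Classification (2020)} Primary: 35L80; Secondary: 35L05, 35L72
\end{abstract}

\maketitle

\section{Introduction}

A solution of a quasilinear wave equation can leave the regime of strict hyperbolicity without becoming singular, because its wave speed can drop to zero. In one spatial dimension this has been studied with Riemann invariants \cite{KS,Su1}. Speck \cite{Sp} showed that it happens in three spatial dimensions, stably and without symmetry. The difficulty is that the weight on the highest spatial derivatives in the energy vanishes together with the wave speed, so the energy no longer seems to control its own error terms. We show that it does control them, and we obtain a simpler proof of Speck's theorem as a result.

\subsection{Statement of the equations and summary of the main results}

For an integer $P\ge1$, we consider the following problem on $\R^{1+3}$:
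\begin{equation}\label{E:WAVE}
-\partial_t^2\Psi+(1+\Psi)^P\Delta\Psi=0,
\qquad
(\Psi,\partial_t\Psi)|_{t=0}=(\Pin,\Pin_0).
\end{equation}
Throughout, we write
\[
u:=1+\Psi,\qquad a:=u^P,
\]
so that the equation reads $\partial_t^2u=a\Delta u$. Where $u>0$, the associated Lorentzian metric is $g:=-dt^2+a^{-1}\sum_{i=1}^3(dx^i)^2$.

\begin{quote}
\textbf{Summary of the main results.}
Take data in $H^6\times H^5$ with $\del_*:=-\inf\Pin_0>0$, and suppose that $\Pin$ and the spatial derivatives of the data are sufficiently small. Then $1+\Psi$ first vanishes at a time $\Ts\approx\del_*^{-1}$. The pair $(\Psi,\partial_t\Psi)$ stays bounded in $H^5\times H^5$, and $\Psi$ is a classical solution on $[0,\Ts]\times\R^3$. Wherever $1+\Psi=0$, we have $\partial_t\Psi\le-\del_*/8$, and the Kretschmann scalar of $g$ blows up.
\end{quote}

The precise statements are Theorem~\ref{T:MAIN} and Prop.~\ref{P:CURV}. For $P\in\{1,2\}$ and compactly supported data, they give all of the conclusions of \cite[Theorem~4.1 and Prop.~4.2]{Sp} under the same hypotheses.

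\subsection{Paper outline}
\begin{itemize}
\item The rest of this section explains the idea, discusses earlier work, and fixes notation.
\item Sect.~\ref{S:DATA} gives the assumptions on the data and the one bootstrap assumption.
\item Sect.~\ref{S:APRIORI} contains the a priori estimates, which hold for data of any size.
\item Sect.~\ref{S:MAIN} deduces the main results.
\end{itemize}

\subsection{Brief overview of the analysis}

Let $v$ be a fifth-order spatial derivative of $\Psi$. The energy density of $v$ contains $a|\nabla v|^2$, and two kinds of terms in the energy identity lack the weight $a$:
\[
(\partial_ta)|\nabla v|^2
\qquad\text{and}\qquad
|\nabla a|\,|\nabla^6\Psi|\,|\partial_tv|.
\]
In \cite{Sp}, the first term is used to absorb the second. One shows from the smallness of the data that $\partial_t\Psi\le-\del_*/8$ on $\{u\le1/2\}$, splits spacetime into this region and its complement, extracts a coercive integral from the first term, and absorbs the second with the help of a small bootstrap parameter. The bootstrap consists of five $L^\infty$ bounds, and the commutators are estimated differently for $P=1$ and $P=2$.

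None of these steps is needed to close the energy estimate, because each of the two terms is bounded above by a multiple of the energy density. Indeed, a positive function with bounded Hessian satisfies $|\nabla u|^2\le Cu$, which takes care of the second term. For the first, we divide the equation by $u$:
\begin{equation}\label{E:RICCATI}
\partial_t\Big(\frac{\partial_tu}{u}\Big)=u^{P-1}\Delta u-\Big(\frac{\partial_tu}{u}\Big)^2 .
\end{equation}
The only singular term on the right has a good sign. Thus $\partial_tu/u$ is bounded from above, although it may tend to $-\infty$, and so $\partial_ta\le Ca$.

The energy estimate is then a direct application of Gr\"onwall's inequality. It requires only a bound, of any size, for $u$ in $W^{3,\infty}$. Smallness enters afterwards, to propagate that bound and to locate the zero of $u$. The negativity of $\partial_t\Psi$ and Speck's spacetime integral, which are part of the statement of his theorem, are read off at the end.

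\subsection{Comparison with other results for degenerate hyperbolic equations}

The closest work is \cite{Sp}, and we know of no other proof of its main theorem. From it we take the energy, the class of data, the comparison of $\Psi$ with $t\Pin_0$ and the resulting sign of $\partial_t\Psi$, the interpolation argument at time $\Ts$, and the curvature computation. We do not quote any of its estimates.

The inequality $|\nabla u|^2\le Cu$ is known as Glaeser's inequality \cite{Gl}. Its use for commutators, together with one-sided conditions on $\partial_ta$, is classical in the linear theory of weakly hyperbolic equations; see Ole\u{\i}nik \cite{Ol}. Some condition on the time dependence of $a$ is necessary there, as the example of Colombini and Spagnolo \cite{CS} shows. Quasilinear problems that are degenerate from the start were solved locally, with a loss of derivatives, by Manfrin \cite{Man} and Dreher \cite{Dr}. To our knowledge, the idea of reading such an equation as a linear ODE for $u$ along the lines $x=\mathrm{const}$, which underlies \eqref{E:RICCATI}, goes back to those works. More recent one-dimensional results, obtained by the method of characteristics, include \cite{Su2,HS}. Our contribution is the observation that \eqref{E:RICCATI} and Glaeser's inequality together replace the friction mechanism of \cite{Sp}.

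\subsection{Notation}
\begin{itemize}
\item $\Sigma_t:=\{t\}\times\R^3$. Norms are taken over $\Sigma_t$, and $\nabla$ is the spatial gradient.
\item For $I\in\{1,2,3\}^k$, we set $|I|:=k$ and $\partial_I:=\partial_{I_1}\cdots\partial_{I_k}$. We write $\nabla^kf:=(\partial_If)_{|I|=k}$ and $|\nabla^{[j,k]}f|^2:=\sum_{j\le|I|\le k}|\partial_If|^2$.
\item $\|f\|_{W^{k,\infty}}:=\|\nabla^{[0,k]}f\|_{L^\infty}$. We recall that $H^N(\R^3)\hookrightarrow W^{k,\infty}\cap C^k$ when $N>k+3/2$.
\item $\Ord(B)$ is a quantity bounded in absolute value by $CB$.
\end{itemize}

\section{Assumptions on the initial data and the bootstrap assumption}\label{S:DATA}

\subsection{Assumptions on the data}

In the main results, the data belong to $H^6(\R^3)\times H^5(\R^3)$ and satisfy
\begin{gather}
\|\Pin\|_{W^{4,\infty}}+\|\nabla\Pin_0\|_{W^{2,\infty}}
+\|\nabla^2\Pin\|_{H^4}+\|\nabla^2\Pin_0\|_{H^3}\le\eps,
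\label{E:SMALL}\\
\|\Pin_0\|_{L^\infty}\le\del,
\qquad
\del_*:=-\inf\Pin_0>0,
\qquad
\max\{1,\del,\del_*^{-1}\}\le\Lambda.
\label{E:SIZE}
\end{gather}
We will take $\eps$ small in terms of $P$ and $\Lambda$ only. This is the requirement of \cite{Sp} that $\eps$ be small relative to $\del^{-1}$ and $\del_*$.

\subsection{The maximal solution and the bootstrap assumption}\label{SS:BOOT}

We use the following standard form of local well-posedness in the strictly hyperbolic regime; see \cite{Ka,HKM} and \cite[Chapter~2]{Maj}.\footnote{For $u>0$, equation \eqref{E:WAVE} is the symmetric hyperbolic system $\partial_t\Psi=p$, $a^{-1}\partial_tp=\nabla\cdot w$, $\partial_tw=\nabla p$, with $w=\nabla\Psi$ initially. Its existence time in $H^5$ is bounded below in terms of the norm of the data and a positive lower bound for $1+\Pin$.}

\begin{quote}
\textbf{Local theory.} Data in $H^6\times H^5$ with $\inf(1+\Pin)>0$ launch a unique maximal solution
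\begin{equation}\label{E:LOCAL}
\Psi\in C([0,\Ts),H^6)\cap C^1([0,\Ts),H^5),\qquad 0<\Ts\le\infty,
\end{equation}
such that $\inf_{\Sigma_t}u>0$ for every $t<\Ts$. If $\Ts<\infty$, then $\inf_{[0,\Ts)\times\R^3}u=0$ or $\|\Psi\|_{H^6}+\|\partial_t\Psi\|_{H^5}$ is unbounded on $[0,\Ts)$.
\end{quote}

By the equation and Sobolev embedding, this solution is $C^2$. Now let $M\ge1$ and $T>0$ satisfy
\begin{equation}\label{E:MT}
T\le\min\{\Ts,M\},
\qquad
\Pin_0\le M(1+\Pin).
\end{equation}
Our only bootstrap assumption is
\begin{equation}\label{E:BOOT}
\|u\|_{W^{3,\infty}(\Sigma_t)}\le M\qquad\text{for }0\le t<T.
\end{equation}

\subsection{Existence of data}

As noted in \cite{Sp}, admissible data are produced by rescaling. If $\phi,\psi\in C_c^\infty(\R^3)$ and $\min\psi<0$, then for the data $(\lambda^{-1}\phi(x),\psi(\lambda^{-1}x))$, the quantities in \eqref{E:SIZE} are independent of $\lambda$, while the left side of \eqref{E:SMALL} tends to $0$ as $\lambda\to\infty$. The strict versions of \eqref{E:SMALL}--\eqref{E:SIZE} define an open subset of $H^6\times H^5$.

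\section{A priori estimates}\label{S:APRIORI}

\subsection{Conventions for constants}

In this section, $\Psi$ is any maximal solution satisfying \eqref{E:MT} and \eqref{E:BOOT}. We do not assume \eqref{E:SMALL} or \eqref{E:SIZE}. The constants $C$ depend only on $P$ and $M$. In particular, they do not depend on a positive lower bound for $u$.

\subsection{Pointwise estimates}

\begin{lemma}[\textbf{The coefficient controls its own derivatives}]\label{L:KEY}
On $[0,T)\times\R^3$, we have
\[
|\nabla a|\le C\sqrt a,
\qquad
\partial_ta\le Ca.
\]
\end{lemma}

\begin{proof}
By Taylor's theorem and \eqref{E:BOOT}, for every $y\in\R^3$,
\[
0<u(t,x+y)\le u(t,x)+y\cdot\nabla u(t,x)+\tfrac M2|y|^2 .
\]
Taking $y=-\nabla u(t,x)/M$ gives $|\nabla u|^2\le2Mu$. Hence $|\nabla a|^2\le2MP^2u^{2P-1}\le Ca$.

Next, \eqref{E:RICCATI} and \eqref{E:BOOT} give $\partial_t(\partial_tu/u)\le u^{P-1}\Delta u\le C$. By \eqref{E:MT}, we have $t\le M$, and $\partial_tu/u\le M$ at time $0$. Therefore $\partial_tu/u\le C$, and $\partial_ta=P(\partial_tu/u)\,a\le Ca$.
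\end{proof}

\subsection{Energy estimates}

We use the energy of \cite{Sp}:
\[
\E(t):=\int_{\Sigma_t}e\,dx,
\qquad
e:=|\partial_t\nabla^{[2,5]}\Psi|^2+a|\nabla^{[3,6]}\Psi|^2+|\nabla^{[2,5]}\Psi|^2 .
\]

\begin{proposition}[\textbf{A priori estimates for data of any size}]\label{P:ENERGY}
For $0\le t<T$, we have
\begin{gather}
\E(t)+\int_0^t\!\!\int_{\Sigma_s}|\partial_ta|\,|\nabla^{[3,6]}\Psi|^2\,dx\,ds\le C\,\E(0),
\label{E:ENERGY}\\
\|\partial_t^2\Psi\|_{H^3}+\|\partial_t\Psi-\Pin_0\|_{H^5}+\|\Psi-\Pin-t\Pin_0\|_{H^5}\le C\sqrt{\E(0)}.
\label{E:LINEAR}
\end{gather}
\end{proposition}

\begin{proof}
Let $2\le k=|I|\le5$ and $v_I:=\partial_I\Psi$. Applying $\partial_I$ to \eqref{E:WAVE}, we get
\begin{equation}\label{E:COMMUTED}
\partial_t^2v_I-\nabla\cdot(a\nabla v_I)=R_I,
\end{equation}
where, by the Leibniz rule, $R_I$ is a linear combination of products of a component of $\nabla^ja$ and a component of $\nabla^{k+2-j}\Psi$, with $1\le j\le k$.

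The terms with $j=1$ are at most $C\sqrt a\,|\nabla^{k+1}\Psi|\le C\sqrt e$, by Lemma~\ref{L:KEY}. For $j\ge2$, we expand $\nabla^j(u^P)$ and obtain products of $P+1$ factors $\partial_Ju$ with $0\le|J|\le5$, whose orders add up to $k+2\le7$. In each product, a factor of highest order has order between $2$ and $5$, so it is at most $\sqrt e$. The other factors have order at most $3$, since $4+4>7$, so they are at most $M$. Thus $|R_I|\le C\sqrt e$.

Multiplying \eqref{E:COMMUTED} by $2\partial_tv_I$ and integrating by parts,\footnote{To justify this when $|I|=5$, convolve \eqref{E:COMMUTED} in $x$ with a mollifier $\rho_\eta$. Then $\rho_\eta*v_I$ solves the same equation with right side $\rho_\eta*R_I+\nabla\cdot\{\rho_\eta*(a\nabla v_I)-a\,\rho_\eta*\nabla v_I\}$. Since $a$ is Lipschitz and $\nabla v_I\in L^2$, Friedrichs' lemma shows that this tends to $R_I$ in $L^2([0,t]\times\R^3)$ as $\eta\to0$.} we find that
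\[
\E(t)=\E(0)+\int_0^t\!\!\int_{\Sigma_s}
\Big\{(\partial_ta)|\nabla^{[3,6]}\Psi|^2+2\sum_{2\le|I|\le5}(R_I+v_I)\,\partial_tv_I\Big\}\,dx\,ds .
\]
The sum is at most $Ce$, and Lemma~\ref{L:KEY} gives $\partial_ta+|\partial_ta|\le Ca$. Hence the left side of \eqref{E:ENERGY} is at most $\E(0)+C\int_0^t\E(s)\,ds$, and \eqref{E:ENERGY} follows from Gr\"onwall's inequality.

By \eqref{E:BOOT} and \eqref{E:ENERGY},
\[
\|\partial_t^2\Psi\|_{H^3}=\|a\Delta\Psi\|_{H^3}\le C\|\Delta\Psi\|_{H^3}\le C\sqrt{\E(0)}.
\]
Integration in time bounds $\partial_t\Psi-\Pin_0$ in $H^3$. Its derivatives of orders $4$ and $5$ are bounded in $L^2$ by $\sqrt{\E(t)}+\sqrt{\E(0)}$. A second integration in time completes the proof of \eqref{E:LINEAR}.
\end{proof}

\section{The main results}\label{S:MAIN}

From now on, constants depend only on $P$ and $\Lambda$.

\begin{theorem}[\textbf{Stable finite-time degeneration of hyperbolicity}]\label{T:MAIN}
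Let $P\ge1$ be an integer, and let $(\Pin,\Pin_0)\in H^6(\R^3)\times H^5(\R^3)$ satisfy \eqref{E:SMALL}--\eqref{E:SIZE}. If $\eps$ is sufficiently small in terms of $P$ and $\Lambda$, then the maximal solution of \eqref{E:WAVE} has the following properties.

\heading{Time of breakdown}
We have
\begin{equation}\label{E:TIME}
\Ts=\{1+\Ord(\eps)\}\,\del_*^{-1}.
\end{equation}
The quantity $\mathcal M(t):=\inf_{[0,t]\times\R^3}(1+\Psi)$ is positive for $t<\Ts$ and tends to $0$ as $t\uparrow\Ts$.

\heading{Regularity before the breakdown}
The solution is classical on $[0,\Ts)\times\R^3$ and satisfies \eqref{E:LOCAL}. Both $\Psi$ and $\partial_t\Psi$ belong to $L^\infty([0,\Ts),H^5)$. For $0\le t<\Ts$,
\begin{gather}
\E(t)+\int_0^t\!\!\int_{\Sigma_s}(1+\Psi)^{P-1}|\nabla^{[3,6]}\Psi|^2\,dx\,ds\le C\eps^2,
\label{E:MAINENERGY}\\
\|\Psi-t\Pin_0\|_{W^{3,\infty}}+\|\partial_t\Psi-\Pin_0\|_{W^{3,\infty}}+\|\partial_t^2\Psi\|_{W^{1,\infty}}\le C\eps .
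\label{E:APPROX}
\end{gather}
In particular,
\begin{equation}\label{E:SUP}
\begin{gathered}
|\Psi|\le2\del_*^{-1}\del+C\eps,
\qquad
|\partial_t\Psi|\le\del+C\eps,\\
|\nabla^{[1,3]}\Psi|+|\partial_t\nabla^{[1,3]}\Psi|+|\partial_t^2\nabla^{[0,1]}\Psi|\le C\eps .
\end{gathered}
\end{equation}

\heading{Regularity on the closed slab}
$\Psi$ extends to a classical solution on $[0,\Ts]\times\R^3$, on which \eqref{E:APPROX} and \eqref{E:SUP} continue to hold. For every $N<5$,
\[
\Psi\in C([0,\Ts],H^5),
\qquad
\partial_t\Psi\in C([0,\Ts],H^N)\cap L^\infty([0,\Ts],H^5).
\]
If $P=1$, then also $\Psi\in L^2([0,\Ts],H^6)$.

\heading{Description of the breakdown}
The set $\Deg:=\{q\in\Sigma_{\Ts}:1+\Psi(q)=0\}$ is non-empty, and
\begin{equation}\label{E:SIGN}
\partial_t\Psi\le-\del_*/8
\qquad\text{wherever }1+\Psi\le1/2,
\end{equation}
in particular on $\Deg$. If $P$ is odd, then for every $C^1$ extension of $\Psi$ to a neighborhood of a point of $\Deg$, that neighborhood contains points at which \eqref{E:WAVE} is elliptic. If $P$ is even, then \eqref{E:WAVE} is hyperbolic for all values of $\Psi$, and strict hyperbolicity first fails at time $\Ts$, exactly on $\Deg$.
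\end{theorem}

In \cite{Sp}, the integral in \eqref{E:MAINENERGY} is taken only over $\{1+\Psi\le1/2\}$ and carries the factor $P\del_*/16\le C$. Thus \eqref{E:MAINENERGY} contains the energy bound stated there.

\begin{proof}
\emph{Step 1: closing the bootstrap.}
Set $M:=3+2\Lambda^2$, and let $T\le\min\{\Ts,2\del_*^{-1}\}$ be the largest time for which \eqref{E:BOOT} holds. For $\eps\le1/2$, we have $T>0$ by continuity, \eqref{E:MT} holds, and $\E(0)\le C\eps^2$. So Prop.~\ref{P:ENERGY} applies, and \eqref{E:LINEAR}, \eqref{E:SMALL}, and Sobolev embedding give \eqref{E:APPROX} on $[0,T)$. By \eqref{E:SMALL}--\eqref{E:SIZE}, this implies \eqref{E:SUP}. Consequently, for small $\eps$,
\[
\|u\|_{W^{3,\infty}}\le1+2\Lambda^2+C\eps\le M-1\qquad\text{on }[0,T),
\]
and continuity forces $T=\min\{\Ts,2\del_*^{-1}\}$. From \eqref{E:APPROX} we also get
\begin{equation}\label{E:INF}
m(t):=\inf_{\Sigma_t}u=1-t\del_*+\Ord(\eps),\qquad 0\le t<T.
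\end{equation}
Since $m(t)>0$, it follows that $T\del_*\le1+C\eps<2$. Hence $T=\Ts<2\del_*^{-1}$.

\emph{Step 2: extension to time $\Ts$.}
By \eqref{E:LINEAR}, $\Psi$ and $\partial_t\Psi$ are bounded in $H^5$, and $\partial_t^2\Psi$ is bounded in $H^3$. So $\Psi$ and $\partial_t\Psi$ are Lipschitz in time with values in $H^5$ and $H^3$ respectively, and they extend continuously to $[0,\Ts]$ in these spaces. Interpolation with the $H^5$ bound gives $\partial_t\Psi\in C([0,\Ts],H^N)$ for $N<5$, and the equation gives $\partial_t^2\Psi\in C([0,\Ts],H^3)$. By Sobolev embedding (with $N>9/2$), $\Psi$ is a $C^2$ solution on the closed slab, and \eqref{E:APPROX}--\eqref{E:SUP} persist at $t=\Ts$.

\emph{Step 3: $u$ vanishes.}
The function $m$ is continuous on $[0,\Ts]$ and positive on $[0,\Ts)$. Suppose that $m(\Ts)>0$. Then $u$ has a positive lower bound on the closed slab, so \eqref{E:ENERGY} bounds $\nabla^6\Psi$ in $L^2$. Together with Step~2, this contradicts the local theory of Subsect.~\ref{SS:BOOT}. Thus $m(\Ts)=0$. This infimum is attained, because $\Psi(\Ts,\cdot)\in H^5$ tends to $0$ at infinity. Hence $\Deg\ne\emptyset$, and the claims about $\mathcal M(t)=\min_{[0,t]}m$ follow. Letting $t\uparrow\Ts$ in \eqref{E:INF} gives \eqref{E:TIME}.

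\emph{Step 4: the sign of $\partial_t\Psi$ and its consequences.}
By \eqref{E:APPROX}, for small $\eps$,
\[
u-t\partial_tu=1+(\Psi-t\Pin_0)-t(\partial_t\Psi-\Pin_0)\ge\tfrac34 .
\]
Where $u\le1/2$, this gives $t\partial_t\Psi\le-1/4$, and \eqref{E:SIGN} follows because $t\le2\del_*^{-1}$. Multiplying the same inequality by $u^{P-1}$ gives $u^{P-1}\le C(a+|\partial_ta|)$. Therefore \eqref{E:ENERGY} implies \eqref{E:MAINENERGY}. For $P=1$, this bound and Step~2 show that $\Psi\in L^2([0,\Ts],H^6)$.

Finally, the symbol of \eqref{E:WAVE} is $-\tau^2+a|\xi|^2$. If $P$ is odd and $(\Ts,x)\in\Deg$, then by \eqref{E:SIGN}, any $C^1$ extension has $a(\Ts+s,x)<0$ for small $s>0$, and the symbol is definite there. If $P$ is even, the roots $\tau=\pm\sqrt a\,|\xi|$ are always real, and for $\xi\ne0$ they coincide exactly when $u=0$.
\end{proof}

\begin{remark}[\textbf{Large data}]
The extension in Step~2 and the vanishing in Step~3 use only Prop.~\ref{P:ENERGY} and the local theory. So the following holds for \emph{all} data in $H^6\times H^5$ with $\inf(1+\Pin)>0$. If $\Ts<\infty$ and $\Psi$ stays bounded in $W^{3,\infty}$, then $\Psi$ extends to a classical solution in $C([0,\Ts],H^5)$, and $1+\Psi$ vanishes somewhere on $\Sigma_{\Ts}$.
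\end{remark}

For completeness, we also recover the curvature blowup of \cite{Sp}. The constant below equals $15/2$ for $P=1$ and $60$ for $P=2$.

\begin{proposition}[\textbf{Blowup of the Kretschmann scalar}]\label{P:CURV}
Under the assumptions of Theorem~\ref{T:MAIN}, the Riemann tensor $R$ of $g$ satisfies, on $[0,\Ts)\times\R^3$,
\[
R^{\alpha\beta\gamma\delta}R_{\alpha\beta\gamma\delta}
=\tfrac32P^2(P^2+2P+2)\frac{(\partial_t\Psi)^4}{(1+\Psi)^4}
+\Ord\Big(\frac{\eps}{(1+\Psi)^3}\Big).
\]
This scalar tends to $+\infty$ at the points of $\Deg$ and is bounded near every other point of the closed slab.
\end{proposition}

\begin{proof}
Write $a^{-1}=\exp(2f)$ and $h:=\partial_tu/u=\Ord(u^{-1})$. By \eqref{E:RICCATI} and \eqref{E:SUP},
\[
\partial_tf=-\tfrac P2h,
\qquad
\partial_t^2f=\tfrac P2h^2+\Ord(\eps),
\qquad
|\nabla f|^2+|\nabla^2f|+|\nabla\partial_tf|=\Ord(\eps u^{-2}).
\]
The metric induced on $\Sigma_t$ is conformally flat, and the second fundamental form is $\partial_tf$ times that metric. In the orthonormal frame $\partial_t,\sqrt a\,\partial_1,\sqrt a\,\partial_2,\sqrt a\,\partial_3$, the normal variation, Codazzi, and Gauss equations give, up to the overall sign convention,
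\begin{align*}
R_{0i0j}&=-\{\partial_t^2f+(\partial_tf)^2\}\delta_{ij},
\qquad\qquad
R_{0ijk}=\Ord(\sqrt a\,|\nabla\partial_tf|),\\
R_{ijkl}&=(\partial_tf)^2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk})
+\Ord\big(a|\nabla^2f|+a|\nabla f|^2\big).
\end{align*}
The Kretschmann scalar is $4\sum R_{0i0j}^2-4\sum R_{0ijk}^2+\sum R_{ijkl}^2$. Since $a\le Cu\le C$, it equals
\[
12\Big\{\Big(\frac P2+\frac{P^2}4\Big)^2+\frac{P^4}{16}\Big\}h^4+\Ord(\eps u^{-3}),
\]
which is the stated formula. The last assertion follows from this formula, \eqref{E:SUP}, and \eqref{E:SIGN}.
\end{proof}

\end{document}
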